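\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}

\title[Abelian varieties with good reduction everywhere]{Number fields with many abelian varieties of everywhere good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove lower bounds for the size of the finite sets in Shafarevich's conjecture when no bad prime is allowed. For every $g\geq4$ we construct infinitely many number fields $K$ carrying at least $\exp((\log D_K)^{1-o(1)})$ principally polarized abelian varieties of dimension $g$ which have good reduction everywhere and are pairwise non-isomorphic over $\overline{\Q}$. Here $D_K$ is the absolute discriminant. With fields of bounded degree we obtain the exponent $3/4$ in place of $1$.

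The varieties come from units of quadratic extensions of a totally real field, which supply many values of $y^2-4x^3$ composed of the same primes.
\end{abstract}

\maketitle

\section{Introduction}

Abelian varieties with good reduction at all primes of a number field are rare, and it is difficult to say how many of them a given field carries. Over $\Q$ there is none of positive dimension \cite{Fo}. For an arbitrary field one has the following case of Shafarevich's conjecture:

\begin{thm}[Faltings \cite{Fa}]\label{thm:faltings}
Over a number field $K$ there are only finitely many isomorphism classes of principally polarized abelian varieties of dimension $g$ with good reduction everywhere.
\end{thm}

Twisting one such variety by unramified quadratic characters gives others, but this only reflects the class group. We therefore let $A_g(K)$ be the number of classes into which these varieties fall under isomorphism over $\overline{\Q}$, and ask how large $A_g(K)$ can be in terms of the discriminant $D_K$.

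Two lines of earlier work bear on this question. First, if bad reduction is permitted at $s$ primes, every solution of the $S$-unit equation gives a curve. Erd\H{o}s, Stewart and Tijdeman \cite{EST} found sets of $s$ rational primes with $\exp(s^{1/2-o(1)})$ solutions. Their idea is to make part of an equation out of small primes and to fix the remaining factor by the box principle. Konyagin and Soundararajan \cite{KS} raised the exponent to any number below $2-\sqrt2=0.585\ldots$.

Secondly, fields of large degree with many primes of small norm have recently been used by OpenAI and by Sawin for the unit distance problem (see \cite{Sa}). Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} used fields of large degree to obtain exponentially many solutions of unit equations in sufficiently many variables. Their result does not cover two variables, which is the case attached to curves.

In this article we shall work with the form $y^2-4x^3$ instead of the unit equation, and then remove all bad primes by a single extension of bounded degree. This gives:

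\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following properties, where $L=\log D_K$.
\begin{enumerate}
\item[(a)] For infinitely many number fields $K$ of bounded degree,
$$A_4(K)\geq\exp\left(c\,\frac{L^{3/4}}{\log L}\right).$$
\item[(b)] For infinitely many number fields $K$,
$$A_4(K)\geq\exp\left(c\,\frac{L}{\log L\,(\log\log L)^3}\right).$$
\end{enumerate}
\end{thm}

The same bounds hold for all $g\geq4$, see corollary \ref{cor:g}. Thus a bound in theorem \ref{thm:faltings} which is valid for all number fields cannot have the shape $\exp(O(L^\theta))$ with $\theta<1$, even if twists are not counted. We do not know an earlier result of this strength. We have not been able to reach a fixed positive power of $D_K$, and the last subsection explains what is missing.

\medskip
\paragraph*{\textit{Notation}}
For a number field $F$ we write $\OO_F$ for the ring of integers and $D_F$ for the absolute value of the discriminant. The absolute norm of an ideal, and the absolute value of the norm to $\Q$ of an element, are both denoted by $\Nm$. All constants, including those implied by $\ll$, $\gg$ and $O$, are absolute.

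\section{Cyclic covers of degree five}

We begin with the family of abelian varieties to be used. It is well known, see \cite{dJN}. Let $F$ be a number field.

\begin{defn}
For $x,y\in\OO_F$ with $x\neq0$ and $\Delta(x,y):=y^2-4x^3\neq0$, let $C_{x,y}$ be the smooth projective curve over $F$ with affine equation
$$v^5=u^3-3xu-y.$$
Let $J_{x,y}$ be its Jacobian with the canonical principal polarization, and put $j(x,y):=y^2/x^3$.
\end{defn}

The cubic on the right has discriminant $-27\Delta(x,y)$. The function $u$ has degree five and is totally ramified over the three roots and over $\infty$, so the genus is four. At a prime not dividing $30\Delta(x,y)$ the cover is tame and the four branch points stay distinct. Hence $C_{x,y}$ and $J_{x,y}$ have good reduction there.

The next lemma is an instance of the principle that abelian varieties on a compact Shimura curve do not degenerate, cf.\ Morita \cite{Mo}. We include the standard argument.

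\begin{lem}\label{lem:pot}
$J_{x,y}$ has potentially good reduction at every prime of $F$.
\end{lem}

\begin{proof}
By the semistable reduction theorem \cite{Gr} we may pass to a finite extension $k$ of the completion which contains a primitive fifth root of unity $\zeta$ and over which $J=J_{x,y}$ has split semistable reduction. The automorphism $v\mapsto\zeta v$ has a quotient of genus zero, so it makes $\Z[\zeta]$ act on $J$. The character group $X$ of the toric part of the special fiber is then a torsion-free $\Z[\zeta]$-module. Its rank over $\Z$ is therefore $0$ or $4$.

Suppose that it is $4$. Then the formal completion of the identity component of the N\'eron model along the special fiber is the formal torus with character group $X$. It follows that $\mathrm{Lie}(J)\cong\mathrm{Hom}(X,k)$ compatibly with endomorphisms, so $\zeta$ has four distinct eigenvalues on the regular differentials.

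On the other hand, $du/v^4$ and $u\,du/v^4$ are regular. Indeed, at a finite branch point $v$ and $du$ have orders $1$ and $4$, and at infinity $u$, $v$, $du$ have orders $-5$, $-3$, $-6$. These two independent forms belong to the same eigenvalue, which is a contradiction. So $X=0$.
\end{proof}

\begin{lem}\label{lem:torelli}
On the pairs $(x,y)$ for which $J_{x,y}$ is isomorphic over $\overline{\Q}$ to a given principally polarized abelian variety, $j$ takes at most $1008$ values.
\end{lem}

\begin{proof}
By Torelli's theorem the curve $C$ is determined over $\overline{\Q}$, and by Hurwitz's bound it has at most $252$ automorphisms. An isomorphism $C\cong C_{x,y}$ singles out a subgroup of order five and one of the four branch points on the quotient line, namely $\infty$. These data determine the three roots of the cubic up to an affine transformation. As the roots have sum zero, they determine $(x,y)$ up to $(\mu^2x,\mu^3y)$, and so they determine $j(x,y)$. There are at most $4\cdot252$ choices.
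\end{proof}

\section{The setup}

We shall find many pairs $(x,y)$ over a totally real field $F$ such that all the numbers $\Delta(x,y)$ are composed of a common small set of primes. Afterwards we pass to an extension $K$ which is sufficiently ramified at these primes. Let us fix the fields $F$.

\begin{defn}
For $m\geq0$ let $q_1,\ldots,q_m$ be the first $m$ primes, and set
$$F_m:=\Q(\sqrt{q_1},\ldots,\sqrt{q_m}),\qquad d:=2^m,\qquad \lambda:=1+\sum_{i=1}^m\log(4q_i).$$
\end{defn}

\emph{From now on $F=F_m$.} This is a totally real field of degree $d$, and $F_0=\Q$. The order $\Z[\sqrt{q_1},\ldots,\sqrt{q_m}]$ has discriminant $\prod_i(4q_i)^{d/2}$, whence
\begin{equation}\label{eq:disc}
D_F\leq e^{d\lambda/2}.
\end{equation}
The Galois group has exponent at most two. So every prime has residue degree at most two, and every completion of $F$ has degree at most eight over $\Q_p$.

We use Minkowski's theorem in the following form.

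\begin{lem}\label{lem:mink}
Let $\fa\neq0$ be an ideal of a number field $M$. Let $\rho_\sigma$ be positive numbers indexed by the embeddings $\sigma:M\to\mathbb{C}$, with $\rho_{\bar\sigma}=\rho_\sigma$ and $\prod_\sigma\rho_\sigma=D_M^{1/2}\,\Nm\fa$. Then some non-zero $z\in\fa$ satisfies $|\sigma z|\leq\rho_\sigma$ for all $\sigma$. In particular $\Nm z\leq D_M^{1/2}\,\Nm\fa$.
\end{lem}

We also need to count ideals uniformly in the degree.

\begin{lem}\label{lem:ideals}
For $Y\geq1$ the number of non-zero ideals of $\OO_F$ of norm at most $Y$ is bounded by each of
$$2^dY^2\qquad\text{and}\qquad Ye^d\left(1+\frac{\log Y}{d}\right)^d.$$
\end{lem}

\begin{proof}
For $\eta>0$ this number is at most
$$Y^{1+\eta}\zeta_F(1+\eta)\leq Y^{1+\eta}\zeta(1+\eta)^d\leq Y^{1+\eta}(1+1/\eta)^d.$$
Take $\eta=1$, resp.\ $\eta=d/\log Y$. The case $Y=1$ is trivial.
\end{proof}

\section{The base change}

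The point of this section is that one extension serves all our varieties at once.

\begin{prop}\label{prop:base}
Let $\fr\neq\OO_F$ be a squarefree ideal. There is an extension $K/F$ with
$$[K:F]\ll1,\qquad \log D_K\ll\log\Nm\fr+d\lambda,$$
such that $J_{x,y}$ has good reduction everywhere over $K$ whenever all prime factors of $\Delta(x,y)$ divide $\fr$.
\end{prop}

\begin{proof}
Let $N$ be the order of $\mathrm{GL}_8(\Z/15\Z)$. It is divisible by $30$.

For $p\mid N$ let $\Omega_p$ be the compositum of all extensions of $\Q_p$ of degree at most $8N$. It is a finite Galois extension of $\Q_p$, and by Krasner's lemma it is a completion of some number field. Let $K_0$ be the Galois closure of the compositum of these number fields. Then $K_0$ does not depend on $F$ or $\fr$, and for $p\mid N$ each of its completions above $p$ contains $\Omega_p$.

Next we need a small element with valuation one at all $\fp\mid\fr$. Choose any $b_0\in\OO_F$ with these valuations. By lemma \ref{lem:mink} there is a non-zero $a\in\fr^2$ with $\Nm a\leq D_F^{1/2}(\Nm\fr)^2$. Write
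$$b_0/a=\sum_{I\subseteq\{1,\ldots,m\}}r_I\prod_{i\in I}\sqrt{q_i},\qquad r_I\in\Q,$$
and define $b/a$ by replacing every $r_I$ with its fractional part. Then $b\equiv b_0\bmod\fr^2$. So $b\in\OO_F$ has valuation one at each $\fp\mid\fr$, and
\begin{equation}\label{eq:b}
\Nm b\leq\Nm a\cdot\prod_i(1+\sqrt{q_i})^d\leq D_F^{1/2}(\Nm\fr)^2e^{d\lambda}.
\end{equation}

Put $F':=F(b^{1/N})$ and $K:=F'K_0$. The polynomial $t^N-b$ is Eisenstein at the primes dividing $\fr$, and its discriminant gives
$$D_{F'}\leq D_F^N\,N^{Nd}\,(\Nm b)^{N-1}.$$
Moreover $D_K\leq D_{F'}^{[K:F']}D_{K_0}^{[K:K_0]}$, with $[K:F']\leq[K_0:\Q]$ and $[K:K_0]\leq Nd$. Together with \eqref{eq:disc} and \eqref{eq:b} this proves the two estimates.

It remains to check the reduction of $J=J_{x,y}$ at a prime $\mathfrak{P}$ of $K$, lying over $\fp$ in $F$ and over $p$ in $\Q$. We use the criterion of Serre and Tate \cite[\S2]{ST}: an abelian variety with potentially good reduction has good reduction if inertia acts trivially on its $\ell$-torsion for one $\ell\geq3$ prime to $p$. Let $E:=F(J[15])$, a Galois extension of $F$ of degree dividing $N$. By lemma \ref{lem:pot} and the criterion with $\ell=3$ or $5$, it suffices that $EK/K$ be unramified at $\mathfrak{P}$.

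If $p\mid N$, the completions of $E$ above $p$ have degree at most $8N$ over $\Q_p$. They lie in $\Omega_p\subseteq K_{\mathfrak{P}}$, so $\mathfrak{P}$ splits completely in $EK$. If $p\nmid N$ and $\fp\mid\fr$, then $E/F$ is tame at $\fp$ with ramification index dividing $N$, whereas $N$ divides the ramification index of $\mathfrak{P}$ over $\fp$. Abhyankar's lemma gives the claim. In the remaining case $\fp\nmid30\Delta(x,y)$, and the reduction is good already over $F$.
\end{proof}

\section{Values of $y^2-4x^3$}

We now show that a prescribed number $k$ occurs in a value of $\Delta$ with a small square cofactor. Attaching a cubic equation to a quadratic unit is classical, cf.\ Scholz \cite{Sc}. What matters for us is the exponent $1/4$ below.

\begin{prop}\label{prop:unit}
Let $k\in\OO_F$ be a non-square which is positive at one real place at least. Then there are non-zero $x,y\in\OO_F$ and $n\in F^\times$ with
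$$y^2-4x^3=kn^2,\qquad \Nm n\leq6^d\,D_F^{3/2}\,(\Nm k)^{1/4}.$$
\end{prop}

\begin{proof}
Let $M=F(\sqrt k)$ and denote conjugation over $F$ by a bar. As $M$ has more infinite places than $F$, the finitely generated group
$$U=\{\varepsilon\in\OO_M^\times:\varepsilon\bar\varepsilon=1\}$$
has positive rank. Choose $\varepsilon\in U\setminus U^3$.

We claim that $\varepsilon^2$ is not a cube in $M$. If $\varepsilon^2=\eta^3$, then $\eta$ is a unit with $(\eta\bar\eta)^3=1$. Since $F$ is real, $\eta\in U$. But then $\varepsilon=(\varepsilon/\eta)^3\in U^3$.

The product of the $|\sigma\varepsilon|$ over the $2d$ embeddings of $M$ is one. So lemma \ref{lem:mink} gives a non-zero $z\in\OO_M$ with $|\sigma z|\leq|\sigma\varepsilon|^{-1/3}D_M^{1/(4d)}$ for all $\sigma$. Set
$$\alpha:=\varepsilon z^3,\qquad x:=z\bar z,\qquad y:=\alpha+\bar\alpha.$$
Then $\alpha\bar\alpha=x^3$, and therefore
$$y^2-4x^3=(\alpha-\bar\alpha)^2=kn^2,\qquad n:=\frac{\alpha-\bar\alpha}{\sqrt k}\in F.$$
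The quotient $\alpha/\bar\alpha=\varepsilon^2(z/\bar z)^3$ is not a cube, so it differs from $\pm1$. This shows $n\neq0$ and $y\neq0$.

Finally, all conjugates of $\alpha$ are bounded by $D_M^{3/(4d)}$, and $D_M\leq4^dD_F^2\,\Nm k$. Hence
$$\Nm k\,(\Nm n)^2\leq4^dD_M^{3/2}\leq32^dD_F^3(\Nm k)^{3/2},$$
which gives the assertion because $\sqrt{32}<6$.
\end{proof}

\begin{lem}\label{lem:distinct}
If $x,y,x',y'\in F^\times$ and $y^2/x^3=y'^2/x'^3$, then $\Delta(x',y')=\mu^6\Delta(x,y)$ for some $\mu\in F^\times$.
\end{lem}

\begin{proof}
For $\mu=y'x/(yx')$ one has $x'=\mu^2x$ and $y'=\mu^3y$.
\end{proof}

So different square classes of $k$ lead to different values of $j$. Next we fix the cofactor by the box principle, as in \cite{EST} and \cite{KS}.

\begin{prop}\label{prop:box}
Let $\mathcal{K}$ be a set of squarefree ideals of $\OO_F$ of norm at most $X$, where $X\geq1$. Assume $|\mathcal{K}|\geq2^{d+1}D_F$, and put $Y:=6^dD_F^3X^{1/4}$. There are an ideal $\fn\neq0$ with $\Nm\fn\leq Y$ and at least
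\begin{equation}\label{eq:count}
\frac{|\mathcal{K}|}{2^{d+1}D_F\,Y\,e^d\,(1+d^{-1}\log Y)^d}
\end{equation}
pairs $(x,y)$ of non-zero integers of $F$ with the following properties. The values $j(x,y)$ are distinct, $\Delta(x,y)\neq0$, and each prime factor of $\Delta(x,y)$ divides $\fn$ or a member of $\mathcal{K}$.
\end{prop}

\begin{proof}
For $\fk\in\mathcal{K}$ choose by lemma \ref{lem:mink} an element $k$ with $(k)=\fk\fc$, where $\fc$ is integral and $\Nm\fc\leq D_F^{1/2}$. Changing the sign, we make $k$ positive at one real place. By lemma \ref{lem:ideals} there are at most $2^dD_F$ possible $\fc$. We keep only those $\fk$ which belong to the most frequent one.

As the $\fk$ are squarefree and $\fc$ is now fixed, the elements $k$ lie in distinct classes of $F^\times/F^{\times2}$. At most one of them is a square, and we discard it. At least $|\mathcal{K}|/(2^{d+1}D_F)$ elements remain. Apply proposition \ref{prop:unit} to each of them. By lemma \ref{lem:distinct} the resulting values of $j$ are distinct.

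The fractional ideal $\fn:=n\fc$ is integral. Indeed, $kn^2\in\OO_F$ gives $2v_\fp(n)\geq-1-v_\fp(\fc)$ for every $\fp$. Since $v_\fp(n)$ is an integer, this implies $v_\fp(n)\geq-v_\fp(\fc)$. Further,
$$\Nm\fn\leq D_F^{1/2}\cdot6^dD_F^{3/2}\cdot\bigl(D_F^{1/2}X\bigr)^{1/4}\leq Y.$$
We keep the pairs with the most frequent $\fn$, and the second bound of lemma \ref{lem:ideals} yields \eqref{eq:count}. The statement on prime factors follows from $(\Delta(x,y))\,\fc=\fk\,\fn^2$.
\end{proof}

\section{Application to number fields}

Proposition \ref{prop:box} is useful once $\mathcal{K}$ has considerably more than $X^{1/4}$ elements. We take for $\mathcal{K}$ the products of a fixed number of small primes. Put $f:=1$ if $m=0$ and $f:=2$ if $m>0$.

\begin{prop}\label{prop:general}
There are constants $C_1$ and $T_0$ with the following property. Let $T\geq T_0$, with $T\geq2q_m$ if $m>0$, and suppose that
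$$\kappa:=\left\lfloor\frac{T^{1-f/4}}{6e\log T}\right\rfloor\geq C_1\lambda.$$
Then there is an extension $K/F$ with
$$[K:F]\ll1,\qquad\log D_K\ll dT,\qquad A_4(K)\geq e^{\kappa d/2}.$$
\end{prop}

\begin{proof}
Let $\mathcal{P}$ be the set of primes of $F$ above the rational primes in $(T/2,T]$. For large $T$ there are at least $T/(3\log T)$ such rational primes. They are unramified in $F$ and have residue degree at most $f$. Thus
$$|\mathcal{P}|\geq\frac{dT}{6\log T},\qquad\Nm\fp\leq T^f\quad(\fp\in\mathcal{P}),\qquad\sum_{\fp\in\mathcal{P}}\log\Nm\fp\ll dT.$$
Let $w:=\kappa d$ and $X:=T^{fw}$, and let $\mathcal{K}$ consist of the products of $w$ distinct members of $\mathcal{P}$. Then
$$|\mathcal{K}|=\binom{|\mathcal{P}|}{w}\geq\left(\frac{T}{6\kappa\log T}\right)^w\geq\bigl(eT^{f/4}\bigr)^w=e^wX^{1/4}.$$
By \eqref{eq:disc} the hypothesis of proposition \ref{prop:box} holds if $C_1$ is large. In the notation of that proposition,
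$$Y=X^{1/4}e^{O(d\lambda)},\qquad d^{-1}\log Y\ll\lambda+\kappa\log T\ll T.$$
So the logarithm of \eqref{eq:count} is at least
$$d\bigl(\kappa-O(\lambda)-O(\log T)\bigr).$$
Since $\kappa\geq C_1\lambda$ and $\kappa\gg T^{1/2}/\log T$, this exceeds $\kappa d/2+\log1008$ for suitable $C_1$ and $T_0$.

Let $\fr$ be the product of the primes which lie in $\mathcal{P}$ or divide $\fn$. Then $\log\Nm\fr\ll dT$. Proposition \ref{prop:base} gives a field $K$ of the required degree and discriminant over which all our $J_{x,y}$ have good reduction everywhere. By lemma \ref{lem:torelli} they represent at least $e^{\kappa d/2}$ classes over $\overline{\Q}$.
\end{proof}

In both applications below $A_4(K)$ tends to infinity. By theorem \ref{thm:faltings} and Hermite's theorem, so does $L=\log D_K$. In particular we obtain infinitely many fields.

\subsection{Extensions of $\Q$ of bounded degree}
Take $m=0$, so that $d=\lambda=f=1$. The hypothesis of proposition \ref{prop:general} holds for all large $T$. We get fields $K$ of bounded degree with $L\ll T$ and
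$$\log A_4(K)\gg\frac{T^{3/4}}{\log T}\gg\frac{L^{3/4}}{\log L}.$$
This proves theorem \ref{thm:main}(a).

\subsection{Extensions of $\Q(\sqrt2,\sqrt3,\ldots,\sqrt{q_m})$}
Now let $m$ be large, so that $f=2$. By Chebyshev's estimates $q_m\ll m\log m$ and $\lambda\ll m\log m$. Choose
$$T:=C_2\,m^2(\log m)^4.$$
For $m$ large in terms of $C_2$ we have $T\geq2q_m$ and $\log T\leq3\log m$, hence $\kappa\gg\sqrt{C_2}\,m\log m$. We can therefore fix $C_2$ so that $\kappa\geq C_1\lambda$ for all large $m$. Proposition \ref{prop:general} gives a field $K$ with
$$L\ll d\,m^2(\log m)^4,\qquad\log A_4(K)\gg d\,m\log m\gg\frac{L}{m(\log m)^3}.$$
Since $K$ contains $\Q(\sqrt2)$ and has degree at least $d$, we have $D_K\geq8^{d/2}$. So $L\geq d=2^m$, and $m\ll\log L$. This proves theorem \ref{thm:main}(b).

\begin{cor}\label{cor:g}
Theorem \ref{thm:main} holds with $A_g$ in place of $A_4$ for every $g\geq4$.
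\end{cor}

\begin{proof}
Fix an elliptic curve $E_1$ with good reduction everywhere over a number field $K_1$; any curve with integral $j$-invariant will do for suitable $K_1$. Replace each $J_{x,y}$ by $J_{x,y}\times E_1^{g-4}$ with the product polarization. A principally polarized abelian variety over $\overline{\Q}$ decomposes uniquely into indecomposable ones, so $A_g(KK_1)\geq A_4(K)$. Passing from $K$ to $KK_1$ multiplies the degree by a bounded factor. The same is true of $\log D_K$, because $[K:\Q]\ll\log D_K$ for $K\neq\Q$ by Minkowski's bound.
\end{proof}

\subsection{A remark on class field towers}
It is natural to ask whether $A_g(K)\geq D_K^{\,c}$ for infinitely many $K$ and some fixed $c>0$. For this one would like to replace $F_m$ by fields of bounded root discriminant $\delta$ and to keep $T$ fixed. The following comparison is only meant to explain why we have not succeeded; it is not used above.

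If the first $t$ primes have residue degree two, our argument gains about $\sqrt{t/\log t}$ per unit of degree, and it loses a multiple of $\log\delta$. The Golod--Shafarevich construction in \cite{Sa}, which uses a method of Hajir, Maire and Ramakrishna, gives towers in which these primes have residue degree at most two, but with $\log\delta$ of order $\sqrt t\,\log t$. So the loss exceeds the gain by a factor of order $(\log t)^{3/2}$. Replacing the exponent $1/4$ in proposition \ref{prop:unit} by a smaller one, for general totally real fields, would remove this difficulty. We have no such improvement, and the question remains open.

\begin{thebibliography}{BSSZ}

\bibitem[BSSZ]{BSSZ} T.~F. Bloom, W.~Sawin, C.~Schildkraut and D.~Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem[EST]{EST} P.~Erd\H{o}s, C.~L. Stewart and R.~Tijdeman, \emph{Some diophantine equations with many solutions}, Compositio Math. \textbf{66} (1988), 37--56.

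\bibitem[Fa]{Fa} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. \textbf{81} (1985), 515--538.

\bibitem[Gr]{Gr} A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Exp.~IX, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[dJN]{dJN} J.~de Jong and R.~Noot, \emph{Jacobians with complex multiplication}, in: Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, 1991, 177--192.

\bibitem[KS]{KS} S.~Konyagin and K.~Soundararajan, \emph{Two $S$-unit equations with many solutions}, J. Number Theory \textbf{124} (2007), 193--199.

\bibitem[Mo]{Mo} Y.~Morita, \emph{On potential good reduction of abelian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 437--447.

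\bibitem[Sa]{Sa} W.~Sawin, \emph{An explicit lower bound for the unit distance problem}, arXiv:2605.20579.

\bibitem[Sc]{Sc} A.~Scholz, \emph{\"Uber die Beziehung der Klassenzahlen quadratischer K\"orper zueinander}, J. Reine Angew. Math. \textbf{166} (1932), 201--203.

\bibitem[ST]{ST} J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\end{thebibliography}

\end{document}
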